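\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\tO}{\widetilde O}
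\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[2][.]{\smallskip\noindent\emph{#2#1}\enspace}
\title[The Spielman--Teng inequality with the sharp additive term]{The smallest singular value of a random sign matrix:\\ the sharp additive term and the exact slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For an \(n\times n\) matrix \(A\) of independent uniform signs we show that
\[
 \PP\bigl(s_{\min}(A)\le t/\sqrt n\bigr)\le t+(2+o(1))\,n^22^{-n}
\]
uniformly in \(t\ge0\). Neither the coefficient \(1\) nor the coefficient \(2\) can be lowered. The best earlier bound with coefficient one had the additive term \(2^{-n+O(n^{1-\alpha})}\). For \(t\le n^{-20}\) the probability equals \((2+o(1))n^22^{-n}+(1-\frac5{4n}+o(\frac1n))t\). In particular, the Gaussian bound \(t\) starts to hold at \(t=(\frac85+o(1))n^32^{-n}\). The proof writes Fourier coefficients of the law of \(s_{\min}\) as integrals that factor over the rows. It controls the factors by a concentration inequality for slabs containing only \(n^{1+\eps}\) sign vectors.
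\end{abstract}
\maketitle

\section{Introduction}
\subsection{The result}
Let \(A\) be an \(n\times n\) matrix of independent uniform signs, with singular values \(s_1\le\dots\le s_n\), and put
\[
 F_n(t)=\PP(s_1\le t/\sqrt n).
\]
For a standard Gaussian matrix this probability is at most \(t\) \cite{edel}. A sign matrix needs an additive term. It is singular whenever two rows or two columns agree up to sign, which has probability \((2+o(1))n^22^{-n}\). Spielman and Teng \cite{st} conjectured that \(F_n(t)\le t+e^{-cn}\), and this was recently proved by He and Cheng \cite{hc} and by Gong \cite{gong}. We show that repeated rows and columns account asymptotically for the whole additive term.

\begin{theorem}\label{th:main}
For every \(\eps>0\) there is \(C_\eps\) such that for all \(n\ge1\) and \(t\ge0\),
\[
 F_n(t)\le t+2n(n-1)2^{-n}+C_\eps n^{3/2+\eps}2^{-n}.
\]
In particular, \(F_n(t)\le t+(1+o(1))\,\PP(A\text{ is singular})\) uniformly in \(t\).
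\end{theorem}

At small thresholds the estimate is two-sided.

\begin{theorem}\label{th:sharper}
For every \(\eps>0\), all \(n\ge n_0(\eps)\) and all \(0\le t\le n^{-20}\),
\[
 \Bigl|F_n(t)-2n(n-1)2^{-n}-\Bigl(1-\frac5{4n}\Bigr)t\Bigr|\le\frac{\eps t}n+n^{3/2+\eps}2^{-n}.
\]
The upper bound on \(F_n(t)\) remains valid for \(t\le n^{-\theta_0}\), where \(\theta_0>0\) is the absolute constant of Proposition~\ref{pr:HC}.
\end{theorem}

\begin{corollary}\label{co:cross}
Fix \(\eps>0\) and let \(n\) be large. Then \(F_n(t)\le t\) for every \(t\ge(\frac85+\eps)n^32^{-n}\), and \(F_n(t)>t\) for every \(0\le t\le(\frac85-\eps)n^32^{-n}\).
\end{corollary}

Theorem~\ref{th:sharper} shows that both leading coefficients in Theorem~\ref{th:main} are optimal. We do not prove the inequality \(F_n(t)\le t+F_n(0)\) with no error term at all. Remark~\ref{rm:open} gives the range in which it follows.

\subsection{Previous work}
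Rudelson and Vershynin \cite{rv} proved \(F_n(t)\le Ct+e^{-cn}\). Two lines of work have since improved one term each. For the additive term, Tikhomirov \cite{tik} obtained \((\frac12+o(1))^n\), and Jain, Sah and Sawhney \cite{jss} found the exact contribution of almost constant vectors. Hu, Song and Wu \cite{hsw} then proved
\[
 F_n(t)\le Ct+2n(n-1)2^{-n}+C_\eps n^{1+\eps}2^{-n}
\]
with an unspecified \(C\). Their secondary error is smaller than ours by a factor \(\sqrt n\). For the linear term, Tao and Vu \cite{tv} obtained the coefficient one for \(t\ge n^{-c}\), and Sah, Sahasrabudhe and Sawhney \cite{sss} obtained \(1+o(1)\) down to exponentially small \(t\).

He and Cheng \cite{hc} and Gong \cite{gong} removed the \(o(1)\). Both bound the slope of \(F_n\) at small scales from above by \(1-\frac1{2n}+o(\frac1n)\), and \cite{hc} leaves the true first-order term open. The strongest result with coefficient one is Gong's bound \(F_n(t)\le t+2^{-n+Cn^{1-\alpha}}\), for an absolute \(\alpha\in(0,1)\). That the \(1/n\) correction is governed by the fourth cumulant was found for certain complex ensembles by Edelman, Guionnet and P\'ech\'e \cite{egp}.

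Several ideas below come from these and other papers. Integration over the least right singular vector is used in \cite{hc,gong}. Passing to the coarsest scale at which a slab is overfull is Tikhomirov's threshold argument. Moments of order \(n/\log n\), and the greedy selection of linear relations, appear in \cite{hsw}, and \cite{gong} takes moments over a Gaussian direction. The factor \(3/4\) per relation goes back to Odlyzko \cite{odl}. Writing the absolute value of a determinant as its square times a Gaussian integral is a standard device in Kac--Rice calculations; see \cite{fyo}. For random rounding see \cite{liv}.

\subsection{Why the proof uses all the rows}
The earlier proofs condition on \(n-1\) rows and ask whether the last row lies in a slab. When \(t=n^C2^{-n}\), only about \(n^C\) sign vectors do so. The width of the slab also depends on the last row, through many singular directions. This dependence must be resolved to relative accuracy \(1/n\), since that is the margin by which the slope lies below one. We avoid the problem by singling out no row.

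\step[?]{How does a sharp threshold become a product}
We express a windowed Fourier coefficient of the law of \(s_1\) through an integral of \(\Psi(Ag)\) over vectors \(g\) near the unit sphere. The function \(\Psi\) is a superposition of products of one-variable wave packets, with total mass exponential in \(n\). The Jacobian is a polynomial times a Gaussian integral over a second vector \(x\). For fixed \(g\) and \(x\), every row then contributes one matrix to a multilinear form.

\step[?]{What pays for the exponential mass}
A fixed proportion of the wave packets oscillate. If the sign vectors in a thin slab are evenly distributed, each such packet gains an arbitrarily small constant factor. We prove that the distribution is even outside a set of \(g\) of measure \(e^{-Mn}\), for any \(M\), once the slab holds \(n^{1+\eps}\) points.

\step[?]{Where does \(5/4\) come from}
The volume inequalities in \cite{hc,gong} lose a term of order \(1/n\). With the second vector \(x\), the expected Jacobian is the determinant of a covariance matrix, which can be expanded. The result is the Gaussian slope \(1-\frac1{4n}\) times \(1-\frac1n\).

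\subsection{A guide to the proof}
The argument consists of four estimates.

\smallskip
\noindent{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{.24\linewidth}p{.72\linewidth}@{}}
\hline
\textbf{Estimate}&\textbf{Inputs and conclusion}\\\hline
Thin slabs&Proposition~\ref{pr:slab} gives equidistribution for a Gaussian direction. Lemmas~\ref{le:thr} and \ref{le:apriori} transfer upper bounds to near-null vectors.\\
Flatness down to \(n^{3/2+\eps}2^{-n}\)&Lemmas~\ref{le:small} and \ref{le:eval} estimate one integral in two ways. Fourier inversion then gives Proposition~\ref{pr:flat}.\\
The slope&Proposition~\ref{pr:slope} computes it at a polynomial scale.\\
Larger thresholds&Section~\ref{sec:finish} joins these results to those of \cite{hc}.\\\hline
\end{tabular}}

\medskip\noindent\textbf{How the parameters are chosen.}
The constants \(\delta,\delta',\gamma,L_0,L\) are absolute. We fix \(\eps\), then a large \(K\), then a large \(M\), and let \(n\to\infty\). The relative error in the slope is \(O(1/(Kn))\).

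\medskip\noindent\textbf{External inputs.}
The quoted random matrix results are collected in Section~\ref{sec:quoted}. Otherwise we use only classical inequalities and Selberg's extremal functions.

\subsection{Notation}
The rows of \(A\) are \(X_1,\dots,X_n\), and \(X\) is an independent uniform sign vector. Deleting row \(i\) gives \(B_i\), and \(B=B_n\). We write \(u\) and \(v_1,\dots,v_n\) for a least left singular vector and the right singular vectors. We put
\[
 J=\prod_{j\ge2}s_j,\qquad e(A)=\sum_i\det(B_iB_i^\top)=\sum_k\prod_{j\ne k}s_j^2\le nJ^2,\qquad \varphi(y)=\prod_j\cos y_j.
\]
The Euclidean and nuclear norms are \(|\cdot|\) and \(\|\cdot\|_*\). The density of \(N(0,\sigma^2)\) is \(\phi_\sigma\), and \(\widehat f(\theta)=\int f(y)e^{-i\ip\theta y}dy\). The constants \(c,C\) are positive and absolute. A quantity is \(O(n^{-\infty})\) if it is \(O(n^{-D})\) for every \(D\), and \(\tO\) hides powers of \(\log n\). The dimension is always large in terms of the fixed parameters.

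\section{Preliminaries}
\subsection{Quoted estimates}\label{sec:quoted}
\begin{proposition}[He--Cheng]\label{pr:HC}
There are absolute \(c_\flat,\theta_0>0\) and numbers \(a_n\in[0,C]\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(|F_n(t)-a_nt|\le Cn^{-1.05}t\) for \(e^{-c_\flat n}\le t\le n^{-20}\).
\item \(F_n(t)\le(a_n+Cn^{-1.02})t\) for \(n^{-20}\le t\le n^{-\theta_0}\), and \(F_n(t)\le t\) for all \(t\ge n^{-20}\).
\item For each \(\eta\in(0,1)\) there is \(c_\eta>0\) such that, with probability at least \(1-e^{-c_\eta n}\), we have \(s_{\lceil\eta n/6\rceil}\le\eta\sqrt n\), and every unit \(z\) with \(|Az|\le c_\eta\sqrt n\) has \(\|z\|_\infty\le\eta\).
\end{enumerate}
\end{proposition}
These are Proposition 4.1, Corollary 5.2 with Section 6.3, and Lemmas 2.9 and 2.12 of \cite{hc}.

Call \(z\ne0\) \emph{\(\delta\)-spread} if \(|z_i|\ge\delta|z|/\sqrt n\) for at least \(\delta n\) indices. The next result is \cite[Theorem 1.5]{jss}, which is stated there for the larger class of almost constant vectors.

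\begin{proposition}[Jain--Sah--Sawhney]\label{pr:JSS}
There is an absolute \(\delta\in(0,1)\) such that, for \(0\le s\le1\), the probability that \(|Az|\le s\) for some unit \(z\) that is not \(\delta\)-spread is at most \(n(n-1)2^{-n}+(s+2^{-n})e^{-cn}\).
\end{proposition}

Let \(\cR\) be the event that two rows or two columns agree up to sign. Let \(\cS_s\) be the event of Proposition~\ref{pr:JSS} for \(A\) or for \(A^\top\). Two distinct coincidences have probability \(O(4^{-n})\). Hence Bonferroni's inequality gives
\begin{equation}\label{eq:R}
 \PP(\cR)=2n(n-1)2^{-n}+O(n^44^{-n}),\qquad \PP(\cS_s\setminus\cR)\le(s+2^{-n})e^{-cn}.
\end{equation}

\begin{lemma}\label{le:RV}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The singular values \(d_1\le\dots\le d_{n-1}\) of \(B\) satisfy \(\PP(d_j\le xj/\sqrt n)\le(Cx)^{j+1}+e^{-cn}\) for \(x>0\).
\item Let \(A_0\) consist of the first \(\lfloor\delta n/4\rfloor\) rows. There is an absolute \(\delta'\in(0,\delta]\) such that the event
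\[
 \cG=\{\text{every unit \(z\) with \(|A_0z|\le\delta'\sqrt n\) is \(\delta'\)-spread}\}
\]
has probability at least \(1-e^{-cn}\).
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1]{rvrect}, an \((n-j)\times n\) sign matrix has least singular value at most \(x(\sqrt n-\sqrt{n-j-1})\) with probability at most \((Cx)^{j+1}+e^{-cn}\). Deleting \(j-1\) rows of \(B\) and interlacing gives (a).

For a fixed unit \(z\), the Paley--Zygmund and Chernoff inequalities give \(\PP(|A_0z|\le c\sqrt n)\le e^{-cn}\). Unit vectors that are not \(\delta'\)-spread lie within \(\delta'\) of a \(\delta'n\)-sparse vector. They therefore have a \(4\delta'\)-net of size \(\exp(C\delta'\log(1/\delta')n)\). Since \(\|A_0\|\le C\sqrt n\) with probability \(1-e^{-n}\), a small \(\delta'\) gives (b).
\end{proof}

\subsection{Arithmetic structure}
We need the net argument of \cite{rv} only at polynomial scales, but with a superexponentially small failure probability. Recall that \(|\varphi(y)|\le\exp(-\frac12\dist(y,\pi\Z^n)^2)\).

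\begin{lemma}\label{le:lcd}
There is an absolute \(\gamma\in(0,1)\) such that the following event \(\cL\) has probability at least \(1-n^{-n/4}\). Every \(\delta'\)-spread \(y\) with \(|y|\le n^{30}\) and \(|By|\le n^{0.6}\) satisfies
\begin{equation}\label{eq:dist}
 \dist(y,\pi\Z^n)^2\ge\gamma\min(|y|^2,n^{0.2}).
\end{equation}
\end{lemma}
\begin{proof}
A \(\delta'\)-spread unit vector \(z\) has at least \(\delta'n/2\) coordinates with modulus between \(\delta'/\sqrt n\) and \(\sqrt{2/(\delta'n)}\). Thus \(\dist(Dz,\pi\Z^n)\ge cD\) for \(D\le c\sqrt n\). Let \(D(z)\) be the least \(D\ge c\sqrt n\) with \(\dist(Dz,\pi\Z^n)\le n^{0.1}\). Take \(\gamma\le c^2\). If \(\cL\) fails, some such \(z\) has \(D(z)\le n^{30}\) and \(|B\,D(z)z|\le n^{0.6}\).

Fix a dyadic range \(D\le D(z)\le2D\). The points \(D(z)z\) lie within \(n^{0.1}\) of one of at most \((CD/\sqrt n)^n\) lattice points. For each lattice point that occurs, fix one representative \(D(z_0)z_0\). We have \(\|B\|\le n^{0.6}\) except with probability \(e^{-cn^{1.2}}\), and then some representative satisfies \(|Bz_0|\le3n^{0.7}/D\). Esseen's inequality gives \(\PP(|\ip{z_0}X|\le s)\le Cs\) for all \(s\ge1/D\). By tensorization \cite[Lemma 2.2]{rv}, each representative has probability at most \((Cn^{0.2}/D)^{n-1}\). The union over representatives and ranges costs at most \(n^{-0.28n}\).
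\end{proof}

For \(x\in\R^n\) put \(f_x(X)=e^{-\ip xX^2/2}\).

\begin{corollary}\label{co:coarse}
Suppose \(\cL\) holds, \(g\) is \(\delta'\)-spread, \(\frac12\le|g|\le2\) and \(|Bg|\le n^{-11}\). Then \(\PP_X(|\ip gX|\le s)\le Cs\) for all \(s\ge n^{-10}\). Suppose also that \(10\le|x|\le n^5\), \(|\ip gx|\le1\), \(|Bx|\le n^{0.54}\), and that all nonzero vectors in the span of \(g\) and \(x\) are \(\delta'\)-spread. Then for \(s\ge n^{-10}\),
\[
 \E f_x\le C/|x|,\qquad \E\bigl[f_x(X)\ind_{\{|\ip gX|\le s\}}\bigr]\le Cs/|x|.
\]
\end{corollary}
\begin{proof}
For \(s\le1\), Fourier inversion gives
\[
 \E\bigl[f_x(X)e^{-\ip gX^2/2s^2}\bigr]=\frac s{2\pi}\iint e^{-s^2\theta^2/2-\theta'^2/2}\varphi(\theta g+\theta'x)\,d\theta\,d\theta'.
\]
The region where \(s|\theta|\) or \(|\theta'|\) exceeds \(n^{0.05}\) contributes \(O(n^{-\infty})\). Elsewhere \eqref{eq:dist} applies to \(y=\theta g+\theta'x\), and \(|y|^2\ge c(\theta^2+|x|^2\theta'^2)\). The right side is therefore at most \(Cs/|x|\). The same calculation in one variable gives the other two bounds, and the bound on \(\E f_x\) covers \(s>1\).
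\end{proof}

\subsection{Determinants and nuclear norms}
For a complex function \(\kappa\) on the cube put
\[
 \mathsf N(\kappa)=n^{-1}\|\E[\kappa(X)XX^\top]\|_*\le\E|\kappa|.
\]
\begin{lemma}\label{le:nuc}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(|Y|\le1\) and \(Y\) depends only on the rows indexed by \(I\), then
\[
 \Bigl|\E\Bigl[Ye(A)\prod_i\kappa_i(X_i)\Bigr]\Bigr|\le n^n\max_{i_0}\prod_{i\in I\cup\{i_0\}}\E|\kappa_i|\prod_{i\notin I\cup\{i_0\}}\mathsf N(\kappa_i).
\]
\item There is a family \(\cW\) of at most \(C^n\) functions from the cube to \([-1,1]\) such that every \(\kappa\) satisfies
\(\mathsf N(\kappa)\le2\log^2n\,\max_{w\in\cW}|\E[\kappa w]|+n^{-1}\E|\kappa|\).
\end{enumerate}
\end{lemma}
\begin{proof}
The determinant of \((a_i^\top b_j)_{i,j}\) is a multilinear form in the matrices \(a_ib_i^\top\). Its modulus is at most \(\prod|a_i||b_i|\). By singular value decomposition, the form is bounded by the product of the nuclear norms of its arguments. Apply this to each term \(\det(B_{i_0}B_{i_0}^\top)\), conditionally on the rows in \(I\cup\{i_0\}\). This gives (a).

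For (b), treat real and imaginary parts separately. Let \(H=\E[\kappa XX^\top]\), and choose an orthogonal \(U\) with \(\tr(HU)=\|H\|_*\). Let \(z\) be uniform on \(\{\pm n^{-1/2}\}^n\). Obtain \(z'\in n^{-1/2}\Z^n\) by rounding the coordinates of \(Uz\) independently and without bias. Then \(|z'|\le2\) and \(\E z^\top Hz'=\mathsf N(\kappa)\). For each fixed \(X\), both \(\ip zX\) and \(\ip{z'}X\) are subgaussian with an absolute constant. Truncating them at \(\log n\) changes this expectation by \(O(n^{-\infty})\E|\kappa|\). Let \(\cW\) consist of the truncated products divided by \(\log^2n\). There are at most \(C^n\) pairs \((z,z')\).
\end{proof}

\section{Sign vectors in a thin slab}\label{sec:slab}
In this section \(\eps\in(0,1)\) is fixed, \(\sigma_0=n^{-10}\), and
\begin{equation}\label{eq:range}
 n^{-5}\le\beta\le1,\qquad n^{1+\eps}2^{-n}/\beta\le\sigma\le\sigma_0.
\end{equation}
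A typical slab of width \(\sigma\) contains about \(\sigma\beta2^n\) points of a subset of the cube of density \(\beta\).

\begin{proposition}\label{pr:slab}
Let \(f:\{\pm1\}^n\to[-1,1]\) satisfy \(\E|f|\le\beta\). Let \(k:\R\to[-1,1]\) be supported in \([-\sigma,\sigma]\), with \(\int k=0\). Put \(N=\min(n^4,\sigma\beta2^n)\), and let \(g\sim N(0,I/n)\). For every \(M\ge1\) and \(n\ge n_0(\eps,M)\),
\[
 \PP_g\Bigl(\bigl|\E_X[f(X)k(\ip gX)]\bigr|\ge\sigma\beta\,(n^{1+\eps/2}/N)^{1/2}\Bigr)\le e^{-Mn}.
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{pr:slab}}
We divide the points near the slab into boundedly many classes without short linear relations. The fine part of \(g\) then moves the points of a class almost independently.

\step{1. Thin the cube and freeze the coarse part of \(g\)}
Keep each sign vector independently with probability \(\alpha=N/(\sigma\beta2^n)\). Let \(\Sigma\) be the sum of \(f(Y)k(\ip gY)\) over the kept vectors, and put \(\lambda=(Nn^{1+\eps/2})^{1/2}\). On the event in the statement, \(|\E[\Sigma\mid g]|\ge\lambda\). Since \(|\Sigma|\le2^n\), the conditional probability of \(|\Sigma|\ge\lambda/2\) is then at least \(2^{-n}\). As \(M\) is arbitrary, it suffices to prove \(\PP(|\Sigma|\ge\lambda/2)=O(e^{-Mn})\).

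Put \(\eta=n^7\sigma\). Write \(g=g_0+g_1\), with independent centered Gaussian summands of covariances \((1-\eta^2)I/n\) and \(\eta^2I/n\). Let \(\cP\) be the set of kept \(Y\) with \(|\ip{g_0}Y|\le2n\eta\). Except with probability \(e^{-cn^2}\) we have \(|g_1|\le\sqrt n\,\eta\), and then only points of \(\cP\) contribute to \(\Sigma\).

Suppose \(Y_1,\dots,Y_d\) have Gram matrix \(\Gamma\) with \(\det\Gamma\ge n^{-4d}\). The density of \((\ip{g_0}{Y_l})_l\) is at most \(\det(\Gamma/n)^{-1/2}\), so
\begin{equation}\label{eq:inP}
 \PP(Y_1,\dots,Y_d\in\cP)\le(4\alpha n^{3.5}\eta)^d\le(n^{20}2^{-n})^d.
\end{equation}
Choose an even \(p\) with \(8\le\eps p\log n/(Mn)\le9\). Let \(j=\lceil4M\rceil\), and let \(m\) be a large integer depending on \(\eps\) and \(M\).

\step{2. Short relations}
Start with the subspace \(E=\{0\}\). As long as \(\cP\) contains a set of between \(3\) and \(m\) points that is minimally dependent modulo \(E\), add that set to the span \(E\).

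Suppose this can be done \(j\) times, and set aside one point from each of the \(j\) sets. The remaining points \(Y_1,\dots,Y_d\) are linearly independent, and \(d\le jm\). The \(l\)-th point set aside is a combination of the \(Y\)'s from the first \(l\) sets. It has at least two nonzero coefficients in the \(l\)-th set. By Cramer's rule, the number of possible coefficient systems is bounded in terms of \(jm\).

Fix one system, and consider a single coordinate of uniformly random \(Y_1,\dots,Y_d\). A sum \(a\xi+a'\xi'+b\) with \(aa'\ne0\) and independent signs \(\xi,\xi'\) takes at least three values. It therefore lies in \(\{\pm1\}\) with probability at most \(3/4\). Exposing the sets in order shows that at most \(2^{nd}(3/4)^{jn}\) tuples make all \(j\) combinations sign vectors. The Gram determinant is a positive integer, so \eqref{eq:inP} bounds the probability of \(j\) steps by \(O(n^{20jm}(3/4)^{jn})\le e^{-Mn}\).

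Assume that the process stops earlier. Give each point of \(\cP\cap E\) its own color. Color the other points with further colors, so that two points spanning the same line modulo \(E\) receive different colors. A subspace of dimension \(d\) contains at most \(2^d\) sign vectors, so \(2^{jm+2}\) colors suffice. By the stopping rule, every monochromatic set of at most \(m\) points is linearly independent.

\step{3. Long relations}
Call a set of sign vectors \emph{stable} if \(|\sum\theta_lY_l|\ge n^{-2}|\theta|\) for all \(\theta\). Suppose some monochromatic set of at most \(p\) points is unstable. Take a minimal one, \(Y_1,\dots,Y_d\), and a unit \(\theta\) with \(|\sum\theta_lY_l|<n^{-2}\).

At least \(m\) coordinates of \(\theta\) have modulus at least \(4n^{-2}\). Otherwise, dropping the smaller coordinates would leave a combination of fewer than \(m\) independent sign vectors, with coefficient norm at least \(1/2\) and length at most \(5n^{-1/2}\). This is impossible for large \(n\), because these vectors have a nonsingular sign minor of bounded size.

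Round \(\theta\) to multiples of \(n^{-2}/p\), which gives at most \(n^{4p}\) possibilities. The rounded vector has \(m\) coordinates of modulus at least \(3n^{-2}\). Every coordinate of the corresponding combination has modulus at most \(2n^{-2}\). By the Erd\H os--Littlewood--Offord inequality, at most \(2^{nd}n^{4p}m^{-n/2}\) tuples have this property. By minimality, \eqref{eq:inP} applies to \(Y_1,\dots,Y_{d-1}\). Hence an unstable set exists with probability at most \(p2^nn^{24p}m^{-n/2}\). Since \(n^{24p}\le e^{216Mn/\eps}\), this is at most \(e^{-Mn}\) when \(m\) is large.

\step{4. Moments within a color}
Let \(\mathcal E\) be the event that neither failure in Steps 2 and 3 occurs. Both \(\mathcal E\) and the coloring are independent of \(g_1\). Let \(\Sigma'\) be the part of \(\Sigma\) coming from one color. Expand \((\Sigma')^p\) according to the partition of \([p]\) given by equal points. A partition with blocks of sizes \(m_1,\dots,m_b\) gives a sum over stable tuples \(Y_1,\dots,Y_b\).

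For such a tuple, the covariance of \((\ip{g_1}{Y_l})_l\) is at least \(\eta_1^2I\), where \(\eta_1=n^{4.5}\sigma\ge N\sigma\). This vector is therefore the sum of iid \(N(0,\eta_1^2)\) variables and an independent Gaussian vector \(\zeta\). Thus
\[
 \Bigl|\E_{g_1}\prod_lk^{m_l}(\ip g{Y_l})\Bigr|\le\E_\zeta\prod_l\bigl|k^{m_l}*\phi_{\eta_1}\bigr|(\ip{g_0}{Y_l}+\zeta_l).
\]
Each convolution has \(L^1\) norm at most \(2\sigma\). If \(m_l=1\), then \(\int k=0\) improves this to \(2\sigma^2/\eta_1\le2\sigma/N\).

Now drop all restrictions on the tuple except that it is kept and stable, and integrate over \(g_0\). If \(b_1\) blocks are singletons, the partition contributes at most
\[
 (2\alpha\sigma)^bN^{-b_1}\sum_{\text{stable}}\ \prod_l\frac{|f(Y_l)|\sqrt n}{\dist(Y_l,\operatorname{span}(Y_1,\dots,Y_{l-1}))}.
\]
The distances are at least \(n^{-2}\). By the Hanson--Wright inequality, a uniform sign vector lies within \(\sqrt n/2\) of a given subspace of dimension at most \(p\) with probability at most \(e^{-cn}\). Summing over \(Y_b,\dots,Y_1\) in turn bounds the sum by \((3\beta2^n)^b\). The partition therefore contributes at most \(6^pN^{b-b_1}\).

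The number of partitions with \(b'\le p/2\) nonsingleton blocks is at most \(2^p(b')^p/b'!\le C^pp^{p-b'}\). As \(N\ge p\), we obtain \(\E[\ind_{\mathcal E}(\Sigma')^p]\le(CpN)^{p/2}\). Markov's inequality gives
\[
 \PP\bigl(\mathcal E,\ |\Sigma'|\ge2^{-jm-3}\lambda\bigr)\le(C2^{jm}n^{-\eps/4})^p\le e^{-Mn}.
\]
Summing over the colors completes the proof.\qed

\subsection{Near-null vectors}
For \(0\le f\le1\) with \(\E f\le\beta\), define the slab density
\[
 Q_s(g)=(s\beta)^{-1}\,\E\bigl[f(X)\ind_{\{|\ip gX|\le s\}}\bigr].
\]
\begin{lemma}\label{le:thr}
For every \(L_0\ge1\) there is \(L\ge L_0\), depending only on \(L_0\), with the following property. Let \(\cU\) be the set of \(g\) with \(|g|\le2\), \(\sup_{s\ge\sigma_0}Q_s(g)\le L_0\) and \(\sup_{s\ge\sigma}Q_s(g)>L\). For every \(M\) and \(n\ge n_0(\eps,M,L_0)\),
\[
 \E\Bigl[\prod_{i<n}f(X_i)\,\ind_{\{|Bg|\le2\sigma\sqrt n\text{ for some }g\in\cU\}}\Bigr]\le e^{-Mn}\beta^{n-1}.
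\]
\end{lemma}
\begin{proof}
For \(g\in\cU\), let \(s\) be the largest scale of the form \(2^{-l}\sigma_0\) with \(Q_s(g)>L/2\). Then \(s\ge\sigma\), and \(Q_{s'}(g)\le L\) for all \(s'\ge s\). If \(L\ge16L_0\), then also \(8s\le\sigma_0\). There are at most \(n\) values of \(s\), and we fix one.

Suppose \(|Bg|\le2\sigma\sqrt n\), and let \(g'=g+\zeta\) with \(\zeta\sim N(0,s^2I/n)\). Each \(\ip\zeta X\) has law \(N(0,s^2)\). By Markov's inequality, with probability at least \(1/2\) all of the following hold:
\begin{gather*}
 |g'|\le3,\qquad |Bg'|\le12s\sqrt n,\qquad Q_{8s}(g')\ge Q_s(g)/16,\\
 Q_{\sigma_0}(g')\le C_1L_0,\qquad \E\bigl[f(X)e^{-\ip{g'}X^2/s^2}\bigr]\le C_1Ls\beta.
\end{gather*}
Here \(C_1\ge1\) is absolute. The third inequality holds when at most half of the \(f\)-mass of the slab moves by more than \(7s\). The last two follow from the bounds on \(Q_{s'}(g)\) for \(s'\ge\sigma_0\) and for \(s'\ge s\).

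Take \(L=32(C_1L_0+1)\). Let \(\cU'\) be the set of \(g'\) satisfying the first and last inequalities and \(Q_{8s}(g')\ge Q_{\sigma_0}(g')+1\). Apply Proposition~\ref{pr:slab} to \(\ind_{[-s'/2,s'/2]}-\frac12\ind_{[-s',s']}\) at each dyadic scale \(16s\le s'\le\sigma_0\). The permitted changes in \(Q\) sum to \(O(n^{-\eps/4})\). Hence \(\cU'\) has Gaussian measure at most \(ne^{-M'n}\), for any fixed \(M'\). Its volume is at most \(C^nn^{-n/2}e^{-M'n}\).

The density of \(\zeta\) is at most \((\sqrt n/s)^n\). The existence of \(g\) therefore implies
\[
 1\le(C\sqrt n/s)^n\int_{\cU'}e^{-|Bg'|^2/s^2}\,dg'.
\]
Multiply by \(\prod_{i<n}f(X_i)\) and take expectations. Independence of the rows gives the bound \((CL)^ns^{-1}\beta^{n-1}e^{-M'n}\). Since \(s^{-1}\le2^n\), a large \(M'\) proves the lemma.
\end{proof}

From now on \(L_0\) is an absolute constant exceeding the constants in Corollary~\ref{co:coarse}, and \(L\) is given by Lemma~\ref{le:thr}.

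\begin{lemma}[Rare events at a small threshold]\label{le:apriori}
Let \(0\le Y(A)\le1\) and \(D\ge n^{-5}\). Suppose that for each \(i>\delta n/4\) there is a function \(Y_i(B_i)\ge Y(A)\) with values in \([0,1]\) and mean at most \(D\). Then for \(0\le s\le n^{-12}\),
\[
 \E\bigl[Y\ind_{\{s_1\le s\}}\ind_{\cR^c}\bigr]\le CD(\sqrt n\,s+n^{1+\eps}2^{-n}).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:R} we may assume that \(u\) and \(v_1\) are \(\delta\)-spread. Then \(|u_i|\ge\delta/\sqrt n\) for at least \(3\delta n/4\) indices \(i>\delta n/4\). It suffices to prove the bound with this condition imposed for one such \(i\).

The matrix \(B_i\) has a \(\delta\)-spread unit vector \(z\) with \(|B_iz|\le s\), since \(v_1\) is one. Choose \(z\) as a function of \(B_i\). Then \(|u_i\ip{X_i}z|\le|\ip u{Az}|+|B_iz|\le2s\). Apply Corollary~\ref{co:coarse} and Lemma~\ref{le:thr} with \(f=\beta=1\) and \(\sigma=\max(2s\sqrt n/\delta,n^{1+\eps}2^{-n})\). Outside a set of \(B_i\) of probability \(8^{-n}\), they give \(\PP(|\ip{X_i}z|\le\sigma\mid B_i)\le L\sigma\). Multiply by \(Y_i\) and average.
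\end{proof}

\section{Flatness down to the singularity scale}\label{sec:flat}
Put \(c_1=\frac13\min(c_\flat,\frac12)\).

\begin{proposition}\label{pr:flat}
Let \(\eps\in(0,1)\), and let \(K\) exceed an absolute constant. For \(n\ge n_0(\eps,K)\) there is a number \(b_n\) such that
\[
 |F_n(t)-\PP(\cR)-b_nt|\le\frac{Ct}{Kn}+Cn^{3/2+\eps}2^{-n}\log n\qquad(0\le t\le e^{-3c_1n}).
\]
\end{proposition}

\subsection{Splitting the law of \(s_1\)}
Fix a smooth even probability density \(\chi_1\) supported in \([-1,1]\). When \(s_2>0\), let
\[
 Z_A=\alpha v_1+\sum_{j\ge2}\gamma_jv_j/s_j,
\]
where \(\alpha\) has density \(\chi_1\), the \(\gamma_j\) are standard Gaussian, and all are independent. Let \(\rho\) run through the numbers \(2^l\sqrt n\le n^5\) with \(l\ge0\). Let \(\cD_\rho\) be the ball \(|x|\le\rho\) for \(l=0\), and the shell \(\rho/2<|x|\le\rho\) otherwise. Put \(w_\rho(A)=\PP(Z_A\in\cD_\rho\mid A)\), with \(w_\rho=0\) if \(s_2=0\). Define
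\[
 \mu_\rho(E)=\E\bigl[w_\rho\ind_{\cG\setminus\cR}\ind_{\{s_1\in E\}}\bigr],\qquad D=\sqrt n/\rho,\qquad \Theta_-=e^{c_1n},\qquad \Theta_+=\frac{2^n}{n^{1/2+\eps}\rho}.
\]

Interlacing gives \(\sum_{j\ge2}s_j^{-2}\le\sum_jd_j(B_i)^{-2}\) for every \(i\). By Lemma~\ref{le:RV}(a), the last sum exceeds \(2n/D\) with probability at most \(CD\). Hence \(\E\min(1,\rho^{-2}\sum_jd_j^{-2})\le CD\). Chebyshev's inequality for \(Z_A\) and Lemma~\ref{le:apriori} now give
\begin{equation}\label{eq:apriori}
 \mu_\rho[0,s]\le CD\sqrt n\,(s+1/\Theta_+)\qquad(0\le s\le n^{-12}).
\end{equation}
The same lemma applies to \(Y=1-\sum_\rho w_\rho\) and to \(Y=\ind_{\cG^c}\). Thus for \(t\le n^{-12}\),
\begin{equation}\label{eq:split}
 0\le F_n(t)-\PP(\cR)-\sum_\rho\mu_\rho[0,t/\sqrt n]\le Cn^{-4}(t+n^{1+\eps}2^{-n}).
\end{equation}

\subsection{A test function}
Let \(\omega\) be the convolution of \(\ind_{[-3/4,3/4]}\) with \(2n\) copies of the uniform density on \([-\frac1{8n},\frac1{8n}]\). Then \(0\le\omega\le1\), \(\omega=1\) on \([-\frac12,\frac12]\), \(\omega=0\) outside \([-1,1]\), and
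\begin{equation}\label{eq:omega}
 |\widehat\omega(\xi)|\le2\min(1,|\xi|^{-1})\min\bigl(1,(8n/|\xi|)^{2n}\bigr).
\end{equation}
Fix \(\rho\) and a frequency \(\Theta\in[\Theta_-,\Theta_+]\). Put
\[
 \ell=Kn/\Theta,\qquad \sigma=\ell/\sqrt n,\qquad h(s)=\omega(s/\ell)\cos(\Theta s).
\]
Then \(\ell\) is exponentially small and \(\sigma\ge n^{1+\eps}\rho2^{-n}\). For \(K\ge64\), \eqref{eq:omega} gives
\begin{equation}\label{eq:hhat}
 |\widehat h(\theta)|\le2\ell\min\bigl(1,(2\Theta/|\theta|)^{2n}\bigr),\qquad \int_{|\theta|\notin[\Theta/2,2\Theta]}|\widehat h(\theta)|\,d\theta\le e^{-n}.
\end{equation}
Let \(\Psi_h\) be the function on \(\R^n\) with Fourier transform \(\widehat h(|\theta|)\). Since \(h\) is even, this transform extends to an entire function bounded by \(2\ell e^{\ell|\operatorname{Im}\theta|}\). By the Paley--Wiener theorem, \(\Psi_h\) is supported in the ball of radius \(\ell\).

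We next remove the frequencies with few large coordinates. Fix a smooth, even, positive definite \(\Omega\ge0\), supported in \([-1,1]\), with \(\Omega(0)=1\). Let \(Z\in\R^n\) have iid coordinates with characteristic function \(\Omega\). These have all moments. Define
\[
 \mathsf G=\bigl\{\theta:|\theta|\le4\Theta,\ \#\{i:\sigma|\theta_i|\ge\delta K/4\}\ge\delta n/2\bigr\},\qquad \Xi(\theta)=\PP(\theta+Z/\sigma\in\mathsf G).
\]
Recall that \(\sigma\Theta=K\sqrt n\), and take \(K\) large. The Chernoff and Marcinkiewicz--Zygmund inequalities give, for unit vectors \(z\) and real \(\theta\),
\begin{equation}\label{eq:Xi}
 \Xi(\theta z)=\begin{cases}1-O(n^{-\infty})&\text{if \(z\) is \(\delta\)-spread and \(\Theta/2\le|\theta|\le2\Theta\),}\\ O(n^{-\infty})&\text{if \(z\) has at most two nonzero coordinates.}\end{cases}
\end{equation}

Let \(\Psi\) have Fourier transform \(\widehat h(|\theta|)\Xi(\theta)\). Then
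\begin{equation}\label{eq:mix}
 \Psi(y)=(2\pi)^{-n}\int_{|b|\le\ell}\int_{\mathsf G}\Psi_h(b)\prod_i\Omega\Bigl(\frac{y_i-b_i}\sigma\Bigr)e^{i\theta_i(y_i-b_i)}\,d\theta\,db,
\end{equation}
so \(\Psi\) is supported in \(|y|\le2\ell\). A ball of radius \(r\) in \(\R^n\) has volume at most \((Cr/\sqrt n)^n\). Together with \eqref{eq:hhat} this gives
\begin{equation}\label{eq:mass}
 \|\Psi\|_\infty+\|\Psi_h\|_\infty\le\ell(CK/\sigma)^n,\qquad \|\Psi_h\|_1\vol(\mathsf G)\le(CK^2/\sigma)^n.
\end{equation}

Finally, let \(\chi_0\ge0\) be a rescaled smooth bump supported in \([1-n^{-20},1+n^{-20}]\), with integral \(1/2\). Put \(\chi(g,x)=\chi_0(|g|)\chi_1(\ip gx)\), and
\[
 T(A)=(2\pi)^{-(n-1)/2}e(A)\int_{\cD_\rho}\int_{\R^n}\chi(g,x)\Psi(Ag)\,e^{-|Ax|^2/2}\,dg\,dx.
\]

\subsection{The integral is small}
\begin{lemma}\label{le:small}
If \(K\) exceeds an absolute constant, then \(|\E[\ind_\cG T(A)]|\le4^{-n}\).
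\end{lemma}
\begin{proof}
For each \(x\), define \(Q_s\) using \(f=f_x\) and \(\beta=\beta_x=\min(1,K^2/|x|)\). Condition \eqref{eq:range} holds for every width between \(\sigma\) and \(\sigma+\ell\). Polar coordinates give
\begin{equation}\label{eq:xint}
 \int_{\cD_\rho}\beta_x^{n-1}\,dx\le(CK^2)^nn^{-n/2}.
\end{equation}
For \(J>0\), the set \(\{|g|\le2,\ |Ag|\le2\ell\}\) has volume at most \((C\sigma)^{n-1}/J\). Hence every \(A\) satisfies
\begin{equation}\label{eq:crude}
 e(A)\int\chi(g,x)|\Psi(Ag)|\,dg\le(CK)^nJ,\qquad J\int_{\cD_\rho}e^{-|Ax|^2/4}\,dx\le C^n.
\end{equation}
We divide the pairs \((g,x)\) in the support of \(\chi\) into three sets that do not depend on \(A\).

\step{1. Pairs with \(\E f_x>\beta_x\) or \(\sup_{s\ge\sigma_0}Q_s(g)>L_0\)}
Suppose that \(\cG\) and \(\cL\) hold, \(|Ag|\le2\ell\), and \(|Ax|\le K\sqrt n\). Then \(g\) is \(\delta'\)-spread. If \(|x|>K^2\), every unit \(z\) in the span of \(g\) and \(x\) has \(|Az|\le C\sqrt n/K\), and so is \(\delta'\)-spread as well. By Corollary~\ref{co:coarse}, \((g,x)\) is not in the present set. For \(|x|\le K^2\) this uses only the first part of the corollary and \(f_x\le1\). Thus the set contributes only when \(\cL\) fails or \(|Ax|>K\sqrt n\). By \eqref{eq:crude} its contribution is at most \((CK)^n(n^{-n/4}+e^{-K^2n/4})\).

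\step{2. Other pairs with \(\sup_{s\ge\sigma}Q_s(g)>L\)}
Fix \(x\). Use the first bound in \eqref{eq:crude}, the inequality \(J\le n^{n/2}\), and \(e^{-|Ax|^2/2}\le\prod_{i<n}f_x(X_i)\). Lemma~\ref{le:thr} bounds the expected integral over \(g\) by \((CK)^nn^{n/2}e^{-Mn}\beta_x^{n-1}\). By \eqref{eq:xint} the contribution is at most \((CK^3)^ne^{-Mn}\).

\step{3. The remaining pairs}
Insert \eqref{eq:mix}, and fix \(b\), \(\theta\) and \(x\). Let \(\psi_i(y_i)\) be the \(i\)-th factor in \eqref{eq:mix}. It has modulus at most one and is supported in \([-\sigma_i,\sigma_i]\), where \(\sigma_i=\sigma+|b_i|\). Since \(|b|\le\sigma\sqrt n\), we have \(\prod\sigma_i\le(2\sigma)^n\). Row \(i\) carries the weight \(\kappa_i(X)=f_x(X)\psi_i(\ip gX)\), and
\begin{equation}\label{eq:row}
 \E|\kappa_i|\le L\sigma_i\beta_x.
\end{equation}

Write \(\psi_i=k_i+\lambda_i\ind_{[-\sigma_i,\sigma_i]}\) with \(\int k_i=0\). Then \(|\lambda_i|\le|\widehat\Omega(\sigma\theta_i)|\) and \(|k_i|\le2\). Apply Proposition~\ref{pr:slab} to the real and imaginary parts of \(k_i/2\), with the weights \(f_xw\) for \(w\in\cW\). Outside a set of \(g\) of volume at most \(C^nn^{-n/2}e^{-Mn}\), Lemma~\ref{le:nuc}(b) gives
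\[
 \mathsf N(\kappa_i)\le\bigl(L|\widehat\Omega(\sigma\theta_i)|+o(1)\bigr)\sigma_i\beta_x\qquad\text{for every }i.
\]
The function \(\widehat\Omega\) decays faster than any power. For large \(K\), the right side is therefore at most \(K^{-50/\delta}\sigma_i\beta_x\) whenever \(\sigma|\theta_i|\ge\delta K/4\). Since \(\theta\in\mathsf G\), at least \(\delta n/5\) such rows remain after excluding the rows of \(A_0\) and any one other row. Lemma~\ref{le:nuc}(a) gives
\[
 \Bigl|\E\Bigl[\ind_\cG e(A)\prod_i\kappa_i(X_i)\Bigr]\Bigr|\le(Cn\sigma\beta_x)^nK^{-10n}.
\]
On the exceptional set of \(g\), \eqref{eq:row} gives the same bound without \(K^{-10n}\). Integrate over \(g\), then over \(x\) using \eqref{eq:xint}, and then over \(b\) and \(\theta\) using \eqref{eq:mass}. The contribution is at most \((CK^4)^n(K^{-10n}+e^{-Mn})\).

The constants \(C\) do not depend on \(K\) or \(M\). Choosing first \(K\) and then \(M\) makes each of the three contributions at most \(8^{-n}\).
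\end{proof}

\subsection{What the integral measures}
\begin{lemma}\label{le:eval}
For fixed \(K\), we have \(\E[\ind_\cG T(A)]=\int h\,d\mu_\rho+O(n^{-16}\ell)\).
\end{lemma}
\begin{proof}
Both \(T(A)\) and \(h(s_1)\) vanish unless \(s_1\le4\ell\). By \eqref{eq:R} and Lemma~\ref{le:apriori}, this event has probability at most \(C\sqrt n\,\ell\). Fix such an \(A\). Put \(\tau=\ell^{3/4}\), let \(r\ge1\) be the number of singular values not exceeding \(\tau\), and let \(J_r=\prod_{j>r}s_j\).

\step{Integrate out the large singular directions}
In singular bases write \(A=\diag(S',S'')\), with \(S'\) of size \(r\). The inner integral in \(T(A)\) equals
\begin{equation}\label{eq:inner}
 J_r^{-1}\int_{\R^r}\int_{\R^{n-r}}\chi\bigl((g',S''^{-1}y''),x\bigr)\Psi(S'g',y'')\,dy''\,dg'.
\end{equation}
On the support of \(\Psi\) we have \(|S''^{-1}y''|\le2\ell^{1/4}\). Derivatives of \(\chi\) in \(g\) of order \(j\) are \(O_j(n^{20(j+1)})\). Expand \(\chi\) in the variable \(S''^{-1}y''\), with a remainder of order \(k\). By \eqref{eq:mass}, the remainder contributes at most \(J_r^{-1}n^{Ck}\ell^{1+k/4}(CK)^n\sigma^{-r}\). Since \(\ell\) is exponentially small, a fixed \(k=k(K)\) makes this at most \(J_r^{-1}\ell^{5/4}\Theta^r\).

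The other terms are controlled through the Fourier transform. For fixed \(y'\), put
\[
 \Phi(\theta'')=\int\Psi(y',y'')e^{-i\ip{\theta''}{y''}}dy''=(2\pi)^{-r}\int_{\R^r}\widehat\Psi(\theta',\theta'')e^{i\ip{\theta'}{y'}}d\theta'.
\]
Then \(|\Phi|\le\ell(C\Theta)^r\) by \eqref{eq:hhat}. The support of \(\Psi\) and Bernstein's inequality bound each derivative of \(\Phi\) of order \(j\) by \((2\ell)^j\|\Phi\|_\infty\). The moments of \(\Psi(y',\cdot)\) are these derivatives at zero, up to powers of \(i\). Hence the terms of orders \(1,\dots,k-1\) contribute at most \(J_r^{-1}n^C\ell^{5/4}(C\Theta)^r\). The term of order zero is at most \(J_r^{-1}n^C\ell(C\Theta)^r\).

\step{Several small singular values}
We have \(e(A)\le n\tau^{2(r-1)}J_r^2\) and
\[
 (2\pi)^{-(n-1)/2}\int_{\cD_\rho}e^{-|Ax|^2/2}\,dx\le(2\rho)^r/J_r.
\]
For \(r\ge2\) it follows that \(|T(A)|\le n^C(n^C\ell^{1/2})^{r-1}\). Also \(w_\rho\le\rho s_2\le\rho\tau\). Both quantities are exponentially small.

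\step{One small singular value}
For \(r=1\) we have \(e(A)=J^2(1+O(n\ell^{1/2}))\). The term of order zero in \eqref{eq:inner} is
\[
 J^{-1}\int_\R\chi(g'v_1,x)\,h_u(g's_1)\,dg',\qquad h_u(s)=\frac1{2\pi}\int_\R\widehat h(\theta)\Xi(\theta u)e^{i\theta s}\,d\theta.
\]
The function \(h_u\) is even, with \(|h_u|\le C\ell\Theta\) and \(|h_u'|\le C\ell\Theta^2\). On the support of \(\chi_0\) we have \(|g'|=1+O(n^{-20})\). Replace \(g'\) by \(\pm1\) in \(\chi_1\) and \(h_u\), and integrate over \(x\). Since \(\ell\Theta=Kn\), the definition of \(w_\rho\) gives
\[
 T(A)=w_\rho(A)\,h_u(s_1)+O(n^{-17}).
\]
If \(u\) is \(\delta\)-spread, then \(h_u=h+O(n^{-\infty})\) by \eqref{eq:hhat} and \eqref{eq:Xi}. If two rows agree up to sign, then \(u\) has two nonzero coordinates, so \(h_u=O(n^{-\infty})\). The event \(\cG\) excludes repeated columns. All remaining matrices lie in \(\cS_{4\ell}\setminus\cR\), which has probability \(O(\ell e^{-cn})\) by \eqref{eq:R}. Taking expectations proves the lemma.
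\end{proof}

\subsection{Proof of Proposition~\ref{pr:flat}}
Fix \(\rho\) and write \(\mu=\mu_\rho\). For every \(\Theta\ge0\) put
\[
 \widetilde\mu(\Theta)=\int\omega\Bigl(\frac{\Theta y}{Kn}\Bigr)\cos(\Theta y)\,d\mu(y).
\]
Then \(|\widetilde\mu|\le1\), and Lemmas~\ref{le:small} and \ref{le:eval} give
\begin{equation}\label{eq:coef}
 |\widetilde\mu(\Theta)|\le n^{-14}/\Theta\qquad(\Theta_-\le\Theta\le\Theta_+).
\end{equation}

\step{Band-limited majorants}
Let \(0\le s\le\Theta_-^{-3}\). Put \(\Theta_1=\min(\Theta_+,Kn/(8s))\) and \(\bar s=s+1/\Theta_1\le2\Theta_-^{-3}\). Selberg's functions \cite{vaaler} are even functions \(f^-\le\ind_{[-s,s]}\le f^+\) with Fourier transforms supported in \([-\Theta_1,\Theta_1]\). They satisfy
\[
 \int f^\pm=2s\pm\frac{2\pi}{\Theta_1},\qquad |f^\pm(y)-\ind_{[-s,s]}(y)|\le\frac C{(1+\Theta_1||y|-s|)^2}.
\]
Let \(f\) be either of them, and set
\[
 f_*(y)=\frac1\pi\int_0^{\Theta_1}\widehat f(\Theta)\,\omega\Bigl(\frac{\Theta y}{Kn}\Bigr)\cos(\Theta y)\,d\Theta.
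\]
We have \(|\widehat f|\le C\bar s\). For \(\Theta\le\Theta_-\), the decay of \(f\) also gives \(|\widehat f(\Theta)-\widehat f(0)|\le C\bar s^2\Theta\). Split the integral at \(\Theta_-\) and use \eqref{eq:coef}. With \(m_\rho=\frac2\pi\int_0^{\Theta_-}\widetilde\mu\), which does not depend on \(s\), we get
\begin{equation}\label{eq:fstar}
 \int f_*\,d\mu=m_\rho(s\pm\pi/\Theta_1)+O(n^{-13}\bar s).
\end{equation}

\step{Remove the window}
For \(y\le y_0=Kn/(2\Theta_1)\) we have \(f_*(y)=f(y)\). For \(y>y_0\ge4s\), \(f_*(y)\) is the value at \(y\) of the convolution of \(f\) with the kernel \(z\mapsto\frac{Kn}{2\pi y}\widehat\omega(Knz/y)\). By \eqref{eq:omega}, this kernel has \(L^1\) norm \(O(\log n)\), and it is at most \((Kn/y)16^{-n}\) for \(|z|\ge y/2\). Therefore
\[
 |f_*(y)-f(y)|\le\frac{C\log n}{(\Theta_1y)^2}+4^{-n}\bar s\qquad(y>y_0).
\]
By \eqref{eq:apriori}, \(\int_{y>y_0}y^{-2}d\mu\le CD\sqrt n/y_0\). So replacing \(f_*\) by \(f\) in \eqref{eq:fstar} costs \(O(D\sqrt n/\Theta_1+4^{-n}\bar s)\).

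Taking \(s=\Theta_-^{-3}\) and using \eqref{eq:apriori} now shows that \(|m_\rho|\le CD\sqrt n\). Recall that \(D\ge n^{-5}\). For all \(s\le\Theta_-^{-3}\) we conclude that
\[
 |\mu_\rho[0,s]-m_\rho s|\le CD\sqrt n\Bigl(\frac s{Kn}+\frac1{\Theta_+}\Bigr).
\]

\step{Sum over the shells}
Put \(s=t/\sqrt n\). The numbers \(D\) sum to at most two. There are \(O(\log n)\) shells, and each has \(D\sqrt n/\Theta_+=n^{3/2+\eps}2^{-n}\). By \eqref{eq:split}, the proposition holds with \(b_n=n^{-1/2}\sum_\rho m_\rho\).\qed

\section{The slope}\label{sec:slope}
\begin{proposition}\label{pr:slope}
The numbers in Proposition~\ref{pr:HC} satisfy \(a_n=1-\frac5{4n}+O(n^{-1.05})\).
\end{proposition}

\subsection{An integral over two vectors}
In this section \(\sigma=n^{-25}\). For a unit vector \(v\), let \(A_v\) be the restriction of \(A\) to \(v^\perp\). As in \cite{hc}, consider the Gaussian surface area of the image of the sphere,
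\[
 \cK(A)=\int_{S^{n-1}}\prod_i\phi_\sigma(\ip v{X_i})\,\det(A_v^\top A_v)^{1/2}\,dS(v).
\]
\begin{lemma}\label{le:area}
We have \(\cK(A)\le n/\sigma\), and the region \(|Av|>2\sigma\sqrt n\) contributes at most \(e^{-cn}\). Moreover \(n^{-1/2}\E\cK(A)=a_n+O(n^{-1.05})\).
\end{lemma}
\begin{proof}
A line meets the boundary of a nondegenerate ellipsoid at most twice. Projecting along the \(n\) coordinate axes gives the first bound, and degenerate cases follow by continuity. For \(|y|>2\sigma\sqrt n\), we have \(\prod\phi_\sigma(y_i)\le2^{n/2}e^{-n}\prod\phi_{\sqrt2\sigma}(y_i)\). This gives the second bound.

By Lemma~\ref{le:RV}(a), \(\PP(s_2<n^5\sigma)\le Cn^{11}\sigma^2\), so this event contributes \(O(n^{-13})\). Suppose \(s_2\ge n^5\sigma\). In singular coordinates the ellipsoid consists of the graphs
\[
 y_1=\pm s_1\Bigl(1-\sum_{j\ge2}y_j^2/s_j^2\Bigr)^{1/2}.
\]
Let \(s_1\le n\sigma\), and restrict to \(\sum_{j\ge2}y_j^2\le4\sigma^2n\). There the graphs have slope \(O(n^{-8})\), and \(\phi_\sigma(y_1)=(1+O(n^{-7}))\phi_\sigma(s_1)\). Thus \(\cK(A)=(2+O(n^{-7}))\phi_\sigma(s_1)+O(e^{-cn})\). This also holds for \(s_1>n\sigma\), when both terms are exponentially small. Finally, with \(t_0=\sqrt n\,\sigma\), Proposition~\ref{pr:HC}(a) gives
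\[
 \frac{2\E\phi_\sigma(s_1)}{\sqrt n}=\frac{\sqrt{2/\pi}}{t_0}\int_0^\infty ze^{-z^2/2}F_n(t_0z)\,dz=a_n+O(n^{-1.05}).\qedhere
\]
\end{proof}

When \(A_v\) is injective,
\[
 \det(A_v^\top A_v)^{1/2}=(2\pi)^{-(n-1)/2}\det(A_v^\top A_v)\int_{v^\perp}e^{-|Ax|^2/2}\,dx.
\]
Give a row the weight \(\phi_\sigma(\ip vX)f_x(X)\). Let \(q\) be the mean of this weight. Let \(\Sigma\) be the second moment matrix of the projection of \(X\) onto \(v^\perp\), under the normalized weight. The Cauchy--Binet formula gives
\begin{equation}\label{eq:two}
 \E\cK(A)=(2\pi)^{-(n-1)/2}\,n!\int_{S^{n-1}}\int_{v^\perp}q^n\det\Sigma\,dx\,dS(v).
\end{equation}

Write \(x=rw\) with \(|w|=1\), and put \(\xi=1/(1+r^2)\). For Gaussian rows, \(q\) becomes \(q_G=(\xi/(2\pi(1+\sigma^2)))^{1/2}\), and \(\det\Sigma\) becomes \(\xi\). The Gaussian value of \eqref{eq:two} is
\[
 (1+\sigma^2)^{-n/2}\sqrt2\,\frac{\Gamma((n+1)/2)}{\Gamma(n/2)}=\sqrt n\Bigl(1-\frac1{4n}+O(n^{-2})\Bigr).
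\]
Normalize the Gaussian integrand to a probability measure \(\nu\). Under \(\nu\), the pair \((v,w)\) is a uniform orthonormal frame. The variable \(\xi\) is independent of it, with law \(\operatorname{Beta}(\frac32,\frac{n-1}2)\). We have shown that
\begin{equation}\label{eq:ratio}
 a_n=\Bigl(1-\frac1{4n}+O(n^{-2})\Bigr)\int\Lambda\,d\nu+O(n^{-1.05}),\qquad \Lambda=\Bigl(\frac q{q_G}\Bigr)^n\frac{\det\Sigma}\xi.
\end{equation}

Let \(\av\cdot_0\) denote the average over independent \(\theta\sim N(0,(1+\sigma^2)^{-1})\) and \(\theta'\sim N(0,1-\xi)\). Put \(y=\theta v+\theta'w\) and \(P_k=\sum_jy_j^k\). Fourier inversion gives
\begin{equation}\label{eq:q}
 q/q_G=\av{\varphi(y)e^{|y|^2/2}}_0.
\end{equation}

\subsection{Atypical pairs}
Let \(b=\max_j(v_j^2+w_j^2)^{1/2}\). Call \((v,w,r)\) \emph{typical} if \(n^{1/4}\le r\le n^{25}\), \(b\le n^{-1/2}\log n\), and every \(y\) in the span of \(v\) and \(w\) with \(|y|\le n^{30}\) satisfies \eqref{eq:dist} and
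\[
 P_4=\bigl(3/n+\tO(n^{-3/2})\bigr)|y|^4,\qquad P_6=\bigl(15/n^2+\tO(n^{-5/2})\bigr)|y|^6.
\]
\begin{lemma}\label{le:atyp}
The atypical set has \(\nu\)-measure \(O(n^{-10})\), and the integral of \(\Lambda\) over it is \(O(n^{-10})\).
\end{lemma}
\begin{proof}
\step{The measure}
We have \(\nu(r>n^{25})=O(n^{-10})\), and we claim that each other condition fails with probability \(O(n^{-\infty})\). For \(r<n^{1/4}\) this follows from the beta law. For \(b,P_4,P_6\), represent the frame by two Gaussian vectors and use the concentration of Gaussian polynomials, with a sufficiently high power of \(\log n\).

The bound on \(b\) gives \eqref{eq:dist} for \(|y|\le\sqrt n/\log n\). For larger fixed \((\theta,\theta')\), the vector \(y\) is uniform on a sphere. It lies within \(2n^{0.1}\) of \(\pi\Z^n\) with probability at most \((C+C|y|/\sqrt n)^n(Cn^{0.1}/|y|)^{n-1}\le n^{-n/4}\). A union bound over integer pairs \((\theta,\theta')\) proves the claim.

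\step{Restrict the integral}
Let \(\eta>0\) be a small absolute constant. Call \((v,w,r)\) \emph{admissible} if \(1\le r\le n^{25}\), \(b\le\eta\), and \eqref{eq:dist} holds whenever \(\sigma|\theta|\le n^{0.05}\) and \(|\theta'|\le n^{0.05}r\). We show that inadmissible triples contribute \(O(n^{-10})\) to \eqref{eq:two}.

By Lemma~\ref{le:area}, we may discard any exponentially unlikely set of matrices. We may also assume \(s_2\ge n^5\sigma\) and \(|Av|\le2\sigma\sqrt n\). Given \(A\) and \(v\), the vector \(x\) is Gaussian with covariance \((A_v^\top A_v)^{-1}\), and the least singular value of \(A_v\) is at least \(s_2/2\). Hence \(|Ax|\le2\sqrt n\) and \(r\le n^{25}\), except with exponentially small probability. The \(j\)-th singular value of \(A_v\) is at most \(s_{j+1}\). By the first part of Proposition~\ref{pr:HC}(c), \(r\) exceeds any given constant, again except with exponentially small probability.

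Thus all unit \(z\) in the span of \(v\) and \(w\) have \(|Az|\le\min(c_\eta,\delta')\sqrt n\). The second part of Proposition~\ref{pr:HC}(c) gives \(b\le\eta\). The events \(\cG\) and \(\cL\) give \eqref{eq:dist} in the required range.

\step{Bound the integrand}
Let \((v,w,r)\) be admissible. For \(|y|\le1/b\) we have \(0\le\varphi(y)\le e^{-|y|^2/2-P_4/12}\). Also \(P_4\ge cb^4\) on a fixed sector of \(1\le|y|\le2\). Use \eqref{eq:dist} for \(|y|>1/b\), and the Gaussian weight outside the range where it applies. Then \eqref{eq:q} gives
\[
 q/q_G\le1-cb^4+Ce^{-c/b^2}+O(n^{-\infty})\le1,
\]
because \(n^{-1/2}\le b\le\eta\). Since \(\tr\Sigma\le n\), we have \(\det\Sigma\le e\). So \(\Lambda\le n^{51}\) on admissible triples. Those that are atypical have measure \(O(n^{-\infty})\).
\end{proof}

\subsection{Proof of Proposition~\ref{pr:slope}}
Fix a typical triple, so that \(\xi\le n^{-1/2}\). By \eqref{eq:dist}, the region \(|y|>\log n\) contributes \(O(n^{-\infty})\) to \eqref{eq:q}. The same holds after inserting a polynomial in \(\theta'\), or replacing one or two cosines by sines. On \(|y|\le\log n\),
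\[
 \varphi(y)e^{|y|^2/2}=\exp\bigl(-P_4/12-P_6/45+\tO(n^{-3})\bigr).
\]
Let \(\av\cdot\) be the average \(\av\cdot_0\) restricted to this region and reweighted by this factor. Up to \(O(n^{-1/2})\), the first four moments of \(R=|y|^2\) under \(\av\cdot_0\) are \(2,8,48,384\).

\step{The density}
Put \(S=\sum_j(v_j^2+(1-\xi)w_j^2)^2\), so that \(\av{P_4}_0=3S+O(\sigma^2)\). Typicality gives
\[
 \av{P_6}_0=720n^{-2}+\tO(n^{-5/2}),\qquad \operatorname{Var}_0P_4=2880n^{-2}+\tO(n^{-5/2}).
\]
The cumulant expansion of \eqref{eq:q} yields
\begin{equation}\label{eq:dens}
 n\log\frac q{q_G}=-\frac{nS}4-\frac{16}n+\frac{10}n+\tO(n^{-3/2}).
\end{equation}

\step{The covariance}
With functions applied coordinatewise,
\[
 \E[Xe^{i\ip yX}]=i\varphi(y)\tan y,\qquad \E[XX^\top e^{i\ip yX}]=\varphi(y)\bigl(I+\diag(\tan^2y)-\tan y\,(\tan y)^\top\bigr).
\]
Let \(\Pi\) project onto \(\{v,w\}^\perp\). Since \(\Pi y=0\), we have \(|\Pi\tan y|=\tO(n^{-1})\). Put \(p_j=\av{\tan^2y_j}=v_j^2+w_j^2+\tO(n^{-3/2})\). The block of \(\Sigma\) on the range of \(\Pi\) has log-determinant
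\[
 \sum_jp_j-\sum_jp_j(v_j^2+w_j^2)-\frac12\sum_jp_j^2+\tO(n^{-2}).
\]
The second and third sums both equal \(8/n+\tO(n^{-3/2})\). The first is \(\av R+\frac23\av{P_4}+\tO(n^{-2})\). Here \(\frac23\av{P_4}=16/n+\tO(n^{-3/2})\), and
\[
 \av R=2-\xi-\tfrac1{12}\operatorname{Cov}_0(R,P_4)+\tO(n^{-2})=2-\xi-8/n+\tO(n^{-3/2}).
\]

For the direction \(w\), differentiate the Fourier transform of \(e^{-r^2z^2/2}\). Up to \(O(n^{-\infty})\), this gives
\[
 w^\top\Sigma w=r^{-2}\bigl(1-r^{-2}\av{\theta'^2}\bigr),\qquad |\Pi\Sigma w|=r^{-2}|\av{\theta'\Pi\tan y}|.
\]
Since \(\av{\theta'^2}=1-\xi+\tO(n^{-1})\), the first quantity is \(\xi(1+\tO(n^{-3/2}))\). The second is \(\tO(\xi/n)\), so it is negligible in the Schur complement. Altogether
\begin{equation}\label{eq:cov}
 \log(\det\Sigma/\xi)=2-\xi-4/n+\tO(n^{-3/2}).
\end{equation}

\step{Average over the frame}
By \eqref{eq:dens} and \eqref{eq:cov},
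\[
 \log\Lambda=-nS/4+2-\xi-10/n+\tO(n^{-3/2}).
\]
For a uniform frame, \(\E v_j^4=3\E v_j^2w_j^2=3/(n(n+2))\). Hence \(\E S=(8-8\xi+3\xi^2)/(n+2)\). At fixed \(\xi\), the mean of the displayed expression is therefore \(\xi-6/n+O(\xi^2)+\tO(n^{-3/2})\).

For the fluctuation, realize the frame as \(G(G^\top G)^{-1/2}\), where \(G\) is an \(n\times2\) standard Gaussian matrix. Let \(R_j\) be the squared length of its \(j\)-th row. Expanding \((G^\top G/n)^{-1}\) to first order gives, with probability \(1-O(n^{-\infty})\),
\[
 nS-\E[nS]=\frac1n\sum_j(R_j^2-8R_j+8)+\tO(n^{-1}).
\]
The summands are independent and centered, with variance \(320-512+256=64\). The fluctuation thus multiplies the mean of \(\Lambda\) by \(1+\frac12\cdot\frac{64}{16n}+\tO(n^{-3/2})\). At fixed \(\xi\), the integral of \(\Lambda\) over typical frames is
\[
 1+\xi-4/n+O(\xi^2)+\tO(n^{-3/2}).
\]
Finally, \(\E\xi=3/(n+2)\) and \(\E\xi^2=O(n^{-2})\). With Lemma~\ref{le:atyp} we get \(\int\Lambda\,d\nu=1-1/n+\tO(n^{-3/2})\). Substitution in \eqref{eq:ratio} proves the proposition.\qed

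\section{Proof of the theorems}\label{sec:finish}
\subsection{Proof of Theorem~\ref{th:sharper}}
We may assume \(\eps<1\). Apply Proposition~\ref{pr:flat} with \(\eps/2\) and a large \(K\). At \(t=e^{-3c_1n}\), Proposition~\ref{pr:HC}(a) also applies, and \(n^22^{-n}/t\) is exponentially small. Comparing the two estimates gives \(|b_n-a_n|\le C/(Kn)\).

Choose \(K\) large in terms of \(\eps\). Proposition~\ref{pr:slope} and \eqref{eq:R} then prove the theorem for \(t\le e^{-3c_1n}\). For larger \(t\), combine Proposition~\ref{pr:slope} with parts (a) and (b) of Proposition~\ref{pr:HC}.\qed

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{co:cross}}
Let \(\eps\le1\) and let \(n\) be large. Theorem~\ref{th:sharper} gives the bound in Theorem~\ref{th:main} for \(t\le n^{-20}\), and Proposition~\ref{pr:HC}(b) gives \(F_n(t)\le t\) for larger \(t\). Enlarging \(C_\eps\) covers the finitely many smaller dimensions. The last assertion of Theorem~\ref{th:main} follows from \(F_n(0)\ge\PP(\cR)\).

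For the corollary, Theorem~\ref{th:sharper} gives
\[
 F_n(t)-t=(2+o(1))n^22^{-n}-\bigl(\tfrac54+o(1)\bigr)t/n
\]
uniformly for \(t\le n^{-20}\). Proposition~\ref{pr:HC}(b) again covers larger \(t\).\qed

\begin{remark}\label{rm:open}
Theorem~\ref{th:sharper}, Proposition~\ref{pr:HC}(b) and \(F_n(0)\ge\PP(\cR)\) give \(F_n(t)\le t+F_n(0)\) for all \(t\ge n^{5/2+\eps}2^{-n}\) and large \(n\). We do not know whether this inequality holds at all smaller thresholds. The present method needs a slab with more than \(n\) points. The second vector, whose typical length is \(\sqrt n\), costs a further factor \(\sqrt n\). This is the source of the exponent \(3/2\).
\end{remark}

\end{document}
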